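\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Optimal Stirring between the Golden and Silver Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A row of rods that stirs a fluid by exchanging neighbours stretches material
lines at a rate no smaller than the entropy of its braid. The best stretching
factor per step is the golden ratio if one exchange is made at a time, and it
tends to the silver ratio if there is no limit on simultaneous exchanges. We
find the optimum for every integer budget in between. With $n$ rods and an
average of at most $m$ exchanges per step, the largest entropy per step is
$\arsinh\cos(\pi/\nu)$, where $\nu=\min(n,2m+1)$. For $m\ge2$ the optimal
protocol is unique up to the obvious symmetries. We also find all braid words
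of a given length with maximal entropy, which settles conjectures of Thiffeault
and Finn and of Moussafir. Finally, the best pseudo-Anosov braid of large even
length $k$ on $n\ge5$ strands misses the golden bound by an amount of exact
order $\phi^{-k/(2n-8)}$, where $\phi$ is the golden ratio.

\medskip\noindent\textbf{Keywords:} chaotic mixing, braids, topological entropy
\end{abstract}

\section{Introduction}

When rods move periodically through a two-dimensional fluid, their paths in
space-time form a braid. Boyland \emph{et al.}\ (2000) observed that the
topological entropy of this braid is a lower bound on the growth rate of
material lines, whatever the fluid. A designer would therefore like as much
entropy as possible for a given cost.

Thiffeault \& Finn (2006) considered two costs. The first is the number of
exchanges of neighbouring rods. For three rods, D'Alessandro \emph{et al.}\
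(1999) had shown that the best entropy per exchange is $\log\phi$, with
$\phi=(1+\sqrt5)/2$. Thiffeault and Finn, and independently Moussafir (2006),
conjectured that the best braids need only three or four strands and have
alternating signs. The second cost is time, with simultaneous exchanges charged
as one \emph{operation}. This led Thiffeault and Finn to their silver mixer,
a ring of rods with entropy $\log(1+\sqrt2)$ per operation.

The closest later work is that of Finn \& Thiffeault (2011). Adapting a joint
spectral radius method of Boyland \& Harrington (2011), they sketched proofs
that in a row of rods the entropy per exchange is at most $\log\phi$, strictly
so for pseudo-Anosov braids on five or more strands, and that the entropy per
operation is at most $\log(1+\sqrt2)$. From this sketch and from numerical
work they also proposed, for each $n$, an optimal braid per operation. It is
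the one we call the brick-wall protocol below. Smith \& Dunn (2022) have since
studied the same cost on planar lattices.

These two costs are extreme cases. The first ignores time, and the second
ignores the work of moving many rods at once. A device with limited power
pays for both, and to our knowledge its optimum has not been determined. In
this article we (i) formulate the problem and state our results
(\S\ref{sec:cost}); (ii) reduce it to nonnegative matrices (\S\ref{sec:mat});
(iii) solve it for every number of rods and every integer budget
(\S\ref{sec:main}); and (iv) sharpen the golden bound for words of a given
length (\S\ref{sec:one}). Open questions are collected in \S\ref{sec:future}.

\section{The Cost of Stirring}
\label{sec:cost}

\subsection{A Budget of Exchanges}

Take $n\ge3$ rods in a row, with braid group $B_n$ and generators
$\sigma_1,\dots,\sigma_{n-1}$. Call a set $S\subset\{1,\dots,n-1\}$
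\emph{admissible} if it is nonempty and contains no two consecutive integers.
An \emph{operation} is a product $\prod_{i\in S}\sigma_i^{\pm1}$ over an
admissible set, with arbitrary signs. A \emph{protocol} is a sequence of $T$
operations, with sets $S_1,\dots,S_T$. It uses $k=\sum_t|S_t|$ exchanges, and
we write $h$ for the entropy of its braid. Our main question is this:
\begin{quote}
How large can $h/T$ be if $k\le mT$?
\end{quote}
Only the average is constrained, so a protocol may save up for bursts of
activity. It may also move the active region along the row.

The \emph{brick-wall protocol} on $\nu$ consecutive rods alternates between two
operations, and has $T$ even. One operation contains all the odd-indexed
generators of these rods, with a common sign. The other contains all the
even-indexed ones, with the opposite sign.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $m\ge1$ be integers, and put $\nu=\min(n,2m+1)$. Every
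protocol on $n$ rods with $k\le mT$ satisfies
\[
 \frac hT\le\arsinh\Bigl(\cos\frac\pi\nu\Bigr)
 =\log\Bigl(\cos\frac\pi\nu+\sqrt{1+\cos^2\frac\pi\nu}\,\Bigr).
\]
The brick-wall protocols on $\nu$ consecutive rods give equality. For $m\ge2$
no other protocol does.
\end{theorem}

The case $m=1$ is the golden bound, and the limit $m,n\to\infty$ is the silver
bound $0.881\ldots$. With enough rods, the budgets $m=1,2,3,4$ give $0.481$,
$0.740$, $0.810$ and $0.838$. Thus three exchanges per step already achieve
about $92\%$ of the silver rate, and rods beyond the first $2m+1$ bring no gain.

\subsection{A Fixed Number of Exchanges}

Thiffeault \& Finn (2006) also asked which word of length $k$ has the greatest
entropy. Following Moussafir (2006), call a word \emph{alternated} if
successive letters have opposite signs and indices differing by one. Let
$F_k$ be the Fibonacci numbers, with $F_1=F_2=1$, and put
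\[
 \lambda_k=\phi^k\quad(k\text{ even}),\qquad
 \lambda_k=F_k+\sqrt{F_k^2-1}\quad(k\text{ odd}).
\]

\begin{theorem}\label{thm:word}
For $n\ge3$ and $k\ge2$, the greatest entropy of a word of length $k$ in $B_n$
is $\log\lambda_k$. It is attained exactly by the cyclic rotations of
alternated words that involve at most three different indices.
\end{theorem}

This proves Moussafir's Conjectures 5.1 and 5.2, up to cyclic rotation and the
removal of idle strands, and with them the sign pattern observed by Thiffeault
and Finn. Rotations must be allowed, as $\sigma_1^2\sigma_2^{-1}$ shows.

For $n\ge5$ all these optimal words are reducible. The price of insisting on a
pseudo-Anosov braid turns out to be very small.

\begin{theorem}\label{thm:pA}
Fix $n\ge5$ and put $N=2n-8$. Let $h_n(k)$ be the greatest entropy of a
pseudo-Anosov word of length $k$ in $B_n$. For all sufficiently large even $k$,
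\[
 \tfrac16\,N\phi^{-k/N}\le k\log\phi-h_n(k)\le5\,N\phi^{-k/N}.
\]
\end{theorem}

Finn \& Thiffeault (2011) noted that the entropy \emph{per exchange} of such
braids can approach $\log\phi$. Theorem~\ref{thm:pA} says that the loss over
the \emph{whole word} tends to zero, and gives its exact order.

\section{From Braids to Matrices}
\label{sec:mat}

\subsection{Counting Letters}

We use three published facts.
\begin{enumerate}
\item The entropy of a braid is the exponential growth rate of word length
under its action on the fundamental group of the punctured disc (Bowen 1978;
Fathi \emph{et al.}\ 1979; see Boyland 1994).
\item The entropy is at least the logarithm of the spectral radius of the
reduced Burau matrix evaluated at $-1$ (Fried 1986; Kolev 1989).
\item Call a word \emph{coherent} if its odd-indexed letters all have one sign
and its even-indexed letters the other. A coherent word in $B_n$, $n\ge3$, that
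contains every index is pseudo-Anosov. This is the construction of Penner
(1988), applied in the double cover branched over the rods.
\end{enumerate}
Reversing a word, rotating it cyclically or changing all its signs does not
alter its entropy. In particular, conventions about the order of composition
do not matter.

Let $A$ be the adjacency matrix of the path with vertices $1,\dots,n-1$. Its
eigenvalues are $2\cos(j\pi/n)$, $1\le j<n$. Let $P_S$ be the coordinate
projection onto $S$, and put
\[
 K_S=I+P_SA,\qquad K=K_{S_T}\cdots K_{S_1}.
\]
We write $\rho$ for spectral radius, and all norms are Euclidean. If every
index occurs in the protocol then $K\ge I+A$ entrywise, so $K$ is irreducible.
Part (i) of the next lemma is the letter-counting bound used by Finn \&
Thiffeault (2011).

\begin{lemma}\label{lem:mat}
(i) Every protocol has $h\le\log\rho(K)$.
(ii) Equality holds for coherent protocols.
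(iii) The inequality is strict if every index occurs and two cyclically
consecutive operations contain letters $\sigma_i^\epsilon$ and
$\sigma_j^\epsilon$, respectively, with $|i-j|=1$ and the same sign $\epsilon$.
\end{lemma}

\begin{proof}
The fundamental group is free on loops $g_1,\dots,g_n$, where $g_i$ surrounds
the first $i$ rods. Put $g_0=1$. The letter $\sigma_i^\epsilon$ acts by
\[
 g_i\mapsto g_{i+\epsilon}\,g_i^{-1}g_{i-\epsilon}
\]
and fixes the other generators. Carry out the substitutions without
cancelling, and count the occurrences of each $g_j^{\pm1}$ in the image of each
$g_i$. Since $g_n$ is fixed, the resulting matrix is block triangular, with
diagonal blocks $K$ and $1$. As $\rho(K)\ge1$, fact 1 gives (i).

The Burau matrix of $\sigma_i^{\epsilon}$ at $-1$ is
$I+\epsilon\,e_i(e_{i+1}-e_{i-1})^{\mathsf T}$, where $e_0=e_n=0$. In a
coherent protocol the index $i$ always has the same sign $\epsilon_i$, and
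$\epsilon_{i+1}=-\epsilon_i$. Choose signs $s_i$ with $s_is_{i+1}=\epsilon_i$.
Conjugation by $\operatorname{diag}(s_i)$ turns each Burau matrix into
$K_{\{i\}}$, so fact 2 gives (ii).

For (iii), suppose that the substitution for $\sigma_i^\epsilon$ is made first.
The following operation fixes $g_i$. If $j=i+\epsilon$, it replaces the factor
$g_j$ to the left of $g_i^{-1}$ by a word ending in $g_i$. If $j=i-\epsilon$,
it replaces the factor $g_j$ to the right by a word beginning with $g_i$.
In both cases two letters cancel. So in the proof of (i) we may replace $K$ by a
matrix $K'\ne K$ with $0\le K'\le K$. By the Perron--Frobenius theorem,
$\rho(K)>\max(\rho(K'),1)$.
\end{proof}

\subsection{When Rods are Scarce}
\label{sec:scarce}

We can now prove Theorem~\ref{thm:main} for $n\le2m+1$. Put
\[
 \Lambda(c)=\tfrac12\bigl(c+\sqrt{c^2+4}\bigr)=\exp\arsinh(c/2),\qquad c\ge0.
\]
This is the norm of both
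$\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}c&1\\1&0\end{smallmatrix}\right)$.
Since $P_SAP_S=0$, the matrix $K_S$ has the block form
$\left(\begin{smallmatrix}I&C\\0&I\end{smallmatrix}\right)$ with
$\|C\|=\|P_SA\|$. A singular value decomposition of $C$ gives
\begin{equation}\label{eq:norm}
 \|K_S\|=\Lambda(\|P_SA\|)\le\Lambda(\|A\|)=\Lambda\bigl(2\cos(\pi/n)\bigr).
\end{equation}
Hence $h\le T\arsinh\cos(\pi/n)$.

Equality in \eqref{eq:norm} means that $S$ supports a top eigenvector of $A^2$.
That eigenspace is spanned by the odd and even parts of the positive
eigenvector of $A$. So equality holds exactly when $S$ is the set $\mathcal O$
of all odd indices or the set $\mathcal E$ of all even ones. Moreover
$K_{\mathcal E}=K_{\mathcal O}^{\mathsf T}$, so
$\rho(K_{\mathcal E}K_{\mathcal O})=\|K_{\mathcal O}\|^2$. By
Lemma~\ref{lem:mat}(ii) the brick-wall protocol attains the bound, and it has
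$k/T=(n-1)/2\le m$.

Conversely, suppose that a protocol attains the bound. Each $S_t$ is then
$\mathcal O$ or $\mathcal E$, and both occur because $h>0$. They alternate
cyclically, because $\|K_S^2\|=\Lambda(2\|A\|)<\Lambda(\|A\|)^2$ for these two
sets. By Lemma~\ref{lem:mat}(iii), each letter has the opposite sign to its
neighbours in the adjacent operations. This relation connects all the
letters, so the protocol is a brick wall.

\section{From Gold to Silver}
\label{sec:main}

Now let $n>2m+1$. The brick wall on $2m+1$ rods attains the stated value, so
it remains to prove the upper bound and uniqueness. The norm estimate is no
longer enough. A single operation with $m$ exchanges can have norm
$\Lambda(2\cos(\pi/(2m+2)))$, which is too large, and we must show that such
growth cannot be sustained.

We first bound the eigenvalues of a weighted path. We apply this to the
average of the past operations, and then compare any protocol with a product of
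$2\times2$ matrices.

\subsection{The Best Weighted Path}

For a finite sequence $b$ with $0\le b_i\le1$, let $J(b)$ be the symmetric
tridiagonal matrix with zero diagonal and $J_{i,i+1}=\sqrt{b_i}$. We think of
$b_i$ as sitting on the edge $\{i,i+1\}$ of a path.

\begin{lemma}\label{lem:path}
Let $E\ge1$ be real and $\sum b_i\le E$. Then
$\rho(J(b))\le2\cos(\pi/(E+2))$. If $E\ge2$ is an integer, equality requires
that $b$ consist of $E$ consecutive ones and otherwise zeros.
\end{lemma}

\begin{proof}
We round $b$ two entries at a time, in the manner of the pipage rounding of
Ageev \& Sviridenko (2004). The polynomial $\chi_b(x)=\det(xI-J(b))$ is affine
in each $b_i$. The coefficient of $b_ib_j$ is zero if $|i-j|=1$. Otherwise it
is the characteristic polynomial of the principal submatrix left after deleting
the four ends of the two edges. In either case it is nonnegative at
$x=\rho(J(b))$.

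Suppose that $b_i,b_j\in(0,1)$. Fix $x=\rho(J(b))$, and vary these two entries
within $[0,1]$, keeping their sum fixed. Along this segment $\chi_b(x)$ is
concave and has an interior zero, so it is nonpositive at one end. Moving to
that end reduces the number of fractional entries and does not decrease $\rho$.

We may therefore assume that at most one entry is fractional. By first
appending edges, we may also assume that $\sum b_i=E$. Zero entries split the
path into components. A component with $j\le E$ edges, all of weight one, has
spectral radius $2\cos(\pi/(j+2))$, as required. Consider a component with an
entry $\beta\in(0,1)$, having $p$ ones on one side and $q\ge p$ on the other.
By lengthening it we may assume that $p+q+\beta=E$, so $q\ge1$.

Put $\theta=\pi/(E+2)$. At $2\cos\theta$, the unweighted path with $j$ vertices
has characteristic polynomial $\sin((j+1)\theta)/\sin\theta$. Expanding along
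the fractional edge, and using $(p+q+\beta+2)\theta=\pi$, we find for our
component
\[
 \chi(2\cos\theta)\sin^2\theta
 =\sin((p+\beta)\theta)\sin((q+\beta)\theta)
  -\beta\sin((p+1)\theta)\sin((q+1)\theta).
\]
Let $R_j=\sin((j+\beta)\theta)/\sin((j+1)\theta)$. Concavity of the sine gives
$R_p\ge(p+\beta)/(p+1)\ge\beta$. If $q>p$, the angles $(q+\beta)\theta$ and
$(q+1)\theta$ have sum at least $\pi$, so $R_q\ge1$. If $q=p\ge1$, then
$R_pR_q\ge(1+\beta)^2/4\ge\beta$. In both cases $\chi(2\cos\theta)\ge0$.

Deleting an end of the fractional edge leaves unweighted paths with at most
$q<E$ edges. By interlacing, $2\cos\theta$ exceeds the second largest
eigenvalue. As $\chi(2\cos\theta)\ge0$, it is at least the largest one. This
proves the inequality.

Now let $E\ge2$ be an integer, and suppose that $\rho(J(b))=x:=2\cos\theta$.
The inequality just proved forces $\sum b_i=E$. If no entry is fractional, the
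conclusion is clear. Otherwise round as above, noting that $\rho$ stays equal
to $x$. The last move starts with exactly two fractional entries, with
$b_i+b_j=1$. Along its segment $\chi_b(x)$ is concave, nonnegative and zero at
an interior point, so it vanishes identically. Both ends are therefore runs of
$E$ consecutive ones, which forces $|i-j|=E\ge2$. The coefficient of $b_ib_j$
is then the characteristic polynomial of a union of paths with fewer than $E$
edges, and is positive at $x$. This contradicts the vanishing of $\chi_b(x)$
along the segment.
\end{proof}

\subsection{Averaging over Operations}

Put $\theta_m=\pi/(2m+1)$, and define the increasing affine function
\[
 \ell(M)=2\cos\theta_m+\frac{4\pi\sin\theta_m}{(2m+1)^2}\,(M-m).
\]
In the next lemma, $\omega_i$ should be thought of as the fraction of the time
for which generator $i$ is active.

\begin{lemma}\label{lem:density}
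Let $\omega_i\ge0$ for $1\le i<n$, with $\omega_0=\omega_n=0$ and
$\omega_i+\omega_{i+1}\le1$. Suppose that $M=\sum\omega_i\ge1$, and put
$b_i=4\omega_i\omega_{i+1}$. Then $\ell(M)\ge1$ and $\rho(J(b))\le\ell(M)$.
For $m\ge2$, equality in the last bound requires that $\omega$ equal $1/2$ on
$2m$ consecutive indices and vanish elsewhere.
\end{lemma}

\begin{proof}
Clearly $b_i\le1$. We claim that
\begin{equation}\label{eq:area}
 \sum b_i\le E:=M^2/m+m-1.
\end{equation}
Tile $[0,M]$ by consecutive intervals $I_i$ of length $\omega_i$. Then
$\sum\omega_i\omega_{i+1}$ is the area of $\bigcup I_i\times I_{i+1}$. Now cut
$[0,M]$ into $m$ equal cells. The pairs of points in this union that lie within
one cell contribute at most the product of the odd-indexed and even-indexed
lengths in that cell. This is at most $(M/m)^2/4$.

Every other pair is separated by one of the $m-1$ cuts. Suppose that a cut
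divides $I_i$ into a left part of length $\alpha$ and a right part of length
$\omega_i-\alpha$. The pairs that it separates contribute
\[
 \omega_{i-1}(\omega_i-\alpha)+\alpha\,\omega_{i+1}
 \le(1-\omega_i)\,\omega_i\le\tfrac14 .
\]
Adding the contributions proves \eqref{eq:area}.

Since $E\ge1$, Lemma~\ref{lem:path} gives $\rho(J(b))\le2\cos\theta$, where
$\theta=\pi m/(M^2+m^2+m)\le\pi/3$. Direct expansion shows that
\[
 \theta-\theta_m+\frac{2\pi(M-m)}{(2m+1)^2}
 =\frac{\pi(M-m)^2(2M-1)}{(2m+1)^2(M^2+m^2+m)}\ge0 .
\]
By concavity of the cosine,
\[
 1\le2\cos\theta\le2\cos\theta_m-2(\theta-\theta_m)\sin\theta_m\le\ell(M).
\]
If $\rho(J(b))=\ell(M)$ then $\theta=\theta_m$, so $M=m$ and $E=2m-1$. For
$m\ge2$, Lemma~\ref{lem:path} then gives $2m-1$ consecutive edges with $b_i=1$.
On their $2m$ vertices $\omega_i=1/2$, and this accounts for all the mass.
\end{proof}

Define the quadratic form $Q(x)=\frac12x^{\mathsf T}Ax$. The following
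inequality is similar in spirit to that of Motzkin \& Straus (1965), but it
takes account of the sizes of the sets involved.

\begin{lemma}\label{lem:key}
Let $f_s$ be countably many vectors, supported on admissible sets $S_s$, with
$\sum\|f_s\|<\infty$. Put $c_s=\ell(|S_s|)$. Then
\[
 Q\Bigl(\sum_sf_s\Bigr)\le\frac14\Bigl(\sum_s\sqrt{c_s}\,\|f_s\|\Bigr)^2 .
\]
If $m\ge2$, no $f_s$ vanishes and equality holds, then all the $S_s$ lie in one
interval of $2m$ indices.
\end{lemma}

\begin{proof}
Discard the zero vectors, and put
\[
 L=\sum_s\sqrt{c_s}\,\|f_s\|,\quad Z=\sum_s\frac{\|f_s\|}{\sqrt{c_s}},\quad
 p_s=\frac{\|f_s\|}{Z\sqrt{c_s}},\quad \omega_i=\sum_{s:\,i\in S_s}p_s .
\]
The $p_s$ sum to one. Hence $\omega$ satisfies the hypotheses of
Lemma~\ref{lem:density}, with $M=\sum p_s|S_s|$. Because $\ell$ is affine,
$\ell(M)=\sum p_sc_s=L/Z$.

Write $\sum_sf_s(i)=\sqrt{\omega_i}\,\eta_i$, with $\eta_i=0$ when
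$\omega_i=0$. The Cauchy--Schwarz inequality gives
$\eta_i^2\le\sum_sf_s(i)^2/p_s$, so $\|\eta\|^2\le\sum_s\|f_s\|^2/p_s=ZL$.
Therefore
\[
 Q\Bigl(\sum_sf_s\Bigr)=\tfrac14\,\eta^{\mathsf T}J(b)\,\eta
 \le\tfrac14\,\ell(M)\,ZL=\tfrac14L^2 .
\]
Equality requires $\rho(J(b))=\ell(M)$, and the last assertion follows from
Lemma~\ref{lem:density}.
\end{proof}

\subsection{Comparison with Two Variables}
\label{sec:compare}

We now prove the upper bound of Theorem~\ref{thm:main}. We may assume that
$\rho=\rho(K)>1$. Extend $S_t$ periodically to all integers $t$. A
nonnegative eigenvector of $K$ for $\rho$ gives an orbit
\[
 x_t=K_{S_t}x_{t-1},\qquad x_{t+T}=\rho\,x_t\qquad(t\in\mathbb Z).
\]
Its increments $d_t=x_t-x_{t-1}=P_{S_t}Ax_{t-1}$ are supported on $S_t$, and
$x_t=\sum_{s\le t}d_s$. Since $Q(d_t)=0$ and
$d_t^{\mathsf T}Ax_{t-1}=\|d_t\|^2$, we have
\begin{equation}\label{eq:Q}
 Q(x_{t-1}+\tau d_t)=Q(x_{t-1})+\tau\|d_t\|^2
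\end{equation}
for every $\tau$. With $c_t=\ell(|S_t|)\ge1$, put
\[
 L_t=\sum_{s\le t}\sqrt{c_s}\,\|d_s\|,\qquad
 Q_t=Q(x_t)=\sum_{s\le t}\|d_s\|^2 .
\]
Lemma~\ref{lem:key} gives $0<Q_t\le L_t^2/4$. So there are numbers
$u_t\ge v_t>0$ with sum $L_t$ and product $Q_t$. We measure the size of the
orbit by
\[
 V_t=u_t^2+v_t^2=L_t^2-2Q_t .
\]

Fix $t$. Write $L,Q,u,v$ for the values at time $t-1$, and put $c=c_t$ and
$y=\|d_t\|/\sqrt c$. Then $L_t=L+cy$ and $Q_t=Q+cy^2$. Apply
Lemma~\ref{lem:key} to the vectors $d_s$, $s<t$, together with $\tau d_t$. By
\eqref{eq:Q},
\begin{equation}\label{eq:tau}
 Q+\tau cy^2\le\tfrac14(L+\tau cy)^2\qquad\text{for all }\tau\ge0 .
\end{equation}
We claim that $y\le u$. If $y>u$ then $2y>L$, and we can choose $\tau>0$ with
$L+\tau cy=2y$. Then \eqref{eq:tau} becomes $(y-u)(y-v)=y^2-Ly+Q\le0$, which is
impossible.

Next, $V_t=(L+cy)^2-2Q-2cy^2$. As a function of $y\in[0,u]$ this has derivative
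$2c(L+(c-2)y)\ge2c(L-y)>0$. It is therefore largest at $y=u$, so
\begin{equation}\label{eq:V}
 V_t\le(cu+v)^2+u^2\le\Lambda(c_t)^2\,V_{t-1}.
\end{equation}
Multiply over one period and use $V_T=\rho^2V_0$. Since $\arsinh$ is concave on
the positive axis, and $\ell$ is affine and increasing,
\begin{equation}\label{eq:final}
 h\le\log\rho\le\sum_{t=1}^T\arsinh\frac{\ell(|S_t|)}2
 \le T\arsinh\frac{\ell(k/T)}2\le T\arsinh\cos\theta_m .
\end{equation}

Finally, suppose that $m\ge2$ and that equality holds throughout
\eqref{eq:final}. Then both inequalities in \eqref{eq:V} are equalities for
every $t$. The first gives $y=u$, so no $d_t$ vanishes. The second gives
$u=\Lambda(c)v>v$. For $\tau=(u-v)/(cu)>0$, both sides of \eqref{eq:tau} equal
$u^2$. By the equality case of Lemma~\ref{lem:key}, all the $S_t$ lie in one
interval of $2m$ indices. The protocol thus moves only $2m+1$ consecutive rods,
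and by \S\ref{sec:scarce} it is a brick wall. This completes the proof of
Theorem~\ref{thm:main}. \qed

The same proof of the bound applies if every exchange consists of $r$
half-turns, on replacing $A$ by $rA$ and $\ell$ by $r\ell$. The optimum per
operation is then $\arsinh(r\cos(\pi/\nu))$. For $m=1$ this is the logarithm of
$(r+\sqrt{r^2+4})/2$, the $r$th silver mean of Thiffeault \& Finn (2006).

\section{One Exchange at a Time}
\label{sec:one}

In this section a word with indices $i_1,\dots,i_k$ is treated as a protocol
with $S_t=\{i_t\}$.

\subsection{The Best Words}
\label{sec:words}

We prove Theorem~\ref{thm:word}, beginning with three rods. Put
$G_i=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ for odd $i$ and
$G_i=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ for even $i$,
and let $G=G_{i_k}\cdots G_{i_1}$. Then $\|G_i\|=\phi$, whereas
$\|G_i^2\|=1+\sqrt2<\phi^2$. A \emph{repeat} is a pair of cyclically
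consecutive indices of equal parity. The number of repeats has the parity of
$k$.

For even $k$, a word without repeats has $\rho(G)=\phi^k$. Any other word has
\begin{equation}\label{eq:repeat}
 \rho(G)\le(1+\sqrt2)\,\phi^{k-2}<\phi^k .
\end{equation}
For $k=2j+1$, a word with one repeat has
\[
 \operatorname{tr}G=\operatorname{tr}G_1(G_1G_2)^j=F_{2j+1}+F_{2j}+F_{2j-1}=2F_k,
\]
so $\rho(G)=\lambda_k$. If $k=3$ and there are three repeats, then $\rho(G)=1$.
If $k\ge5$ and there are at least three, two of them are disjoint, so
$\rho(G)\le(1+\sqrt2)^2\phi^{k-4}<0.86\,\phi^k$. On the other hand
$\lambda_k=2F_k-\lambda_k^{-1}>2\phi^k/\sqrt5-1/9>0.88\,\phi^k$. Thus in all
cases $\rho(G)\le\lambda_k$, with equality exactly when there is at most one
repeat. These estimates and $\lambda_3=2+\sqrt3$ also show that $\lambda_k$ is
strictly increasing.

Now take any word. If its indices do not form an interval, the braid splits
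into shorter braids on disjoint sets of rods, and its entropy is the largest of
theirs. By induction on $k$ this is less than $\log\lambda_k$. A word with a
single index has zero entropy. So, after removing idle rods, we may assume
that $n\ge3$ and that every index occurs.

Let $\Phi:\mathbb R^{n-1}\to\mathbb R^2$ send a vector to the sums of its odd and
of its even coordinates. The matrix $G_i\Phi-\Phi K_{\{i\}}$ has a single one in
each column $j$ for which $|j-i|$ is odd and at least $3$, and zeros elsewhere.
It vanishes for all $i$ if $n\le4$, and is nonzero for $i=1$ if $n\ge5$. All the
factors $G_i$ and $K_{\{i\}}$ dominate the identity. Hence $\Phi K\le G\Phi$,
with equality exactly when $n\le4$. Multiply on the right by the positive
eigenvector of $K$, and on the left by the positive left eigenvector of $G$.
This gives
\[
 \rho(K)\le\rho(G),\qquad\text{with equality exactly when }n\le4 .
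\]

So $h\le\log\lambda_k$, and equality requires $n\le4$ and at most one repeat.
Rotate the word so that the repeat, if any, consists of its last and first
letters. Successive indices then differ by one, and Lemma~\ref{lem:mat}(iii)
shows that successive signs are opposite. Conversely, an alternated word with
at most three indices is coherent and has at most one repeat. It attains the
bound by Lemma~\ref{lem:mat}(ii). \qed

\subsection{The Price of Using Every Rod}

We turn to Theorem~\ref{thm:pA}, with $k$ even and large. A pseudo-Anosov word
must contain every index. By fact 3 and Lemma~\ref{lem:mat}, our task is
therefore to minimise
\[
 \Delta=k\log\phi-\log\rho(K)\ge0
\]
over index sequences that contain every index. By \eqref{eq:repeat}, a repeat
makes $\Delta$ at least a positive constant. Since we shall construct sequences
with $\Delta\to0$, we need only consider those whose parities alternate.

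Extend such a sequence periodically. Call a pair of times $s<t$ \emph{distant}
if $t-s$ is odd and $|i_t-i_s|\ge3$. Define
\[
 W=\sum\phi^{-(t-s)},
\]
where the sum is over distant pairs with $1\le t\le k$ and $t-s<k$.

\begin{lemma}\label{lem:loss}
Let $k\ge4$. If $\Delta\le1/2$, then
\begin{equation}\label{eq:loss}
 \Delta=\frac W{\sqrt5}\,\bigl(1+O(\Delta+\phi^{-k})\bigr),
\end{equation}
with an absolute implied constant. Moreover $\Delta\le1/2$ whenever $W$ is
smaller than a certain absolute constant.
\end{lemma}

\begin{proof}
Take the orbit $x_t$ of \S\ref{sec:compare}, and let $a_t$ be the only nonzero
entry of $d_t$. Put $X_t=a_t+a_{t-2}+\cdots$, and let $Y_t$ be the sum of $a_s$
over all $s$ for which $(s,t)$ is distant. Now $a_t$ is the sum of the $a_s$
with $s<t$ and $|i_s-i_t|=1$. That is,
\[
 X_t-X_{t-2}=X_{t-1}-Y_t .
\]
Hence $z_t=\phi^{-t}(X_t+X_{t-1}/\phi)$ satisfies
\[
 z_{t-1}-z_t=\phi^{-t}Y_t\ge0,\qquad z_{t+k}=e^{-\Delta}z_t .
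\]
Normalise so that $z_0=1$. Summing over $1\le t\le k$ and using
$a_{s-k}=e^\Delta\phi^{-k}a_s$, we obtain
\begin{equation}\label{eq:sum}
 (1-e^{-\Delta})(1-e^\Delta\phi^{-k})=\sum\phi^{-(t-s)}\,\phi^{-s}a_s .
\end{equation}
This sum is over the same pairs as $W$, so $|s|<k$ and
$e^{-\Delta}\le z_s\le e^\Delta$.

We have $1\le z_{s-j}/z_s\le e^{j\Delta}$ for $j\ge0$, and $e^{1/2}<\phi^2$. For
$\Delta\le1/2$ we may therefore invert the definition of $z$ to get
\[
 \phi^{-s}X_s=\sum_{j\ge0}(-\phi^{-2})^jz_{s-j}
 =z_s\Bigl(\frac1{1+\phi^{-2}}+O(\Delta)\Bigr).
\]
Since $a_s=X_s-X_{s-2}$ and $(1-\phi^{-2})/(1+\phi^{-2})=1/\sqrt5$, it follows
that $\phi^{-s}a_s=1/\sqrt5+O(\Delta)$ in \eqref{eq:sum}. This proves
\eqref{eq:loss}. In particular $\Delta\le1/2$ implies $\Delta\le CW$, for an
absolute constant $C$.

For the last assertion, let $0\le\gamma\le1$. Modify $A$ by putting $1-\gamma$
in every position $(i,j)$ with $|i-j|$ odd and at least $3$. The resulting loss
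$\Delta(\gamma)$ is continuous and $\Delta(1)=\Delta$. Also $\Delta(0)=0$,
because then $\Phi K=G\Phi$. The argument above applies with $\gamma Y_t$ in
place of $Y_t$, so $\Delta(\gamma)\le1/2$ implies $\Delta(\gamma)\le CW$. If
$CW<1/2$, then $\Delta(\gamma)$ never takes the value $1/2$, and so
$\Delta(1)<1/2$.
\end{proof}

It remains to minimise $W$. A jump with $|i_{t+1}-i_t|\ge3$ gives $W\ge1/\phi$.
So we may suppose that $i_t$ is a closed walk on $\{1,\dots,n-1\}$ with steps
$\pm1$. A \emph{passage} is a pair $s<t$ with $\{i_s,i_t\}=\{j,j+3\}$ and all
intermediate indices in $\{j+1,j+2\}$. It is a distant pair, and it contains
$t-s-2$ steps on the edge $\{j+1,j+2\}$. Different passages do not share any of
these inner steps.

The walk visits both $1$ and $n-1$. In each period it therefore makes an upward
and a downward passage for each $j=1,\dots,n-4$. These $N$ passages have at
most $k$ inner steps altogether. By convexity,
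\begin{equation}\label{eq:Wlow}
 W\ge N\phi^{-2-k/N}.
\end{equation}

For the construction, choose $N$ positive odd integers $l_1,\dots,l_N$ with sum
$k-4$, any two differing by at most $2$. This is possible because $k$ and $N$
are even. Each is at least $(k-4)/N-2\ge k/N-4$. Start at $1$ and step to $2$.
Cross the edges $\{2,3\},\dots,\{n-3,n-2\}$ in turn, oscillating for
$l_1,\dots,l_{n-4}$ steps on them. Step to $n-1$ and back, descend in the same
way with the remaining $l_r$, and return to $1$. In physical terms, a golden
mixer drifts slowly up and down the row.

This walk has exactly $N$ passages $(s_r,t_r)$ in each period, with
$t_r-s_r=l_r+2$. Every distant pair encloses a passage. Up to a shift by whole
periods, it therefore has the form $(s_r-p,t_r+q)$ with $p,q\ge0$ and $p+q$
even. The sum of $\phi^{-p-q}$ over such $p,q$ is $\phi^2+1=\sqrt5\,\phi$, so
\begin{equation}\label{eq:Wup}
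 W\le\sqrt5\,\phi\sum_r\phi^{-l_r-2}\le\sqrt5\,N\phi^{3-k/N}.
\end{equation}

By Lemma~\ref{lem:loss} and \eqref{eq:Wup}, this walk has
$\Delta\le(\phi^3+o(1))N\phi^{-k/N}$. In particular the minimum of $\Delta$
tends to zero, so \eqref{eq:loss} also applies to a minimiser. Then
\eqref{eq:Wlow} gives $\Delta\ge(\phi^{-2}/\sqrt5-o(1))N\phi^{-k/N}$. Since
$\phi^3<5$ and $\phi^{-2}/\sqrt5>1/6$, Theorem~\ref{thm:pA} follows. \qed

\section{Future Directions}
\label{sec:future}

\emph{Fractional budgets.} All but the last step of \eqref{eq:final} holds for
any value of $k/T$ and any choice of $m$. This bounds the entropy for
fractional budgets too, but we have shown sharpness only at the integers.
Sharing time between two brick walls is not always best. The protocol
$\sigma_1\,\sigma_2^{-1}\,(\sigma_1\sigma_3)\,\sigma_2^{-1}$ has $k/T=5/4$ and
dilatation $\lambda_5=5+2\sqrt6$. This exceeds the product $\phi^2(2+\sqrt3)$
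of the dilatations of its two halves.

\emph{Other geometries.} The comparison in \S\ref{sec:compare} uses the shape of
the path only through Lemma~\ref{lem:density}. Analogues of that lemma for
cycles and lattices would give bounds for the ring of the silver mixer, and for
the arrays of Smith \& Dunn (2022), when the budget is too small to keep every
rod moving.

\emph{The mixed region.} Entropy does not measure how much of the fluid is
stirred. Theorem~\ref{thm:pA} shows that a mixer can travel along an
arbitrarily long row with almost no loss of entropy, provided that it travels
slowly. The best speed for homogenising a scalar will depend on the fluid
equations.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}\small
\item Ageev, A. A. \& Sviridenko, M. I. 2004 Pipage rounding: a new method of
constructing algorithms with proven performance guarantee. \emph{J. Comb.
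Optim.} \textbf{8}, 307--328.
\item Bowen, R. 1978 Entropy and the fundamental group. \emph{Lecture Notes in
Math.} \textbf{668}, 21--29.
\item Boyland, P. 1994 Topological methods in surface dynamics. \emph{Topology
Appl.} \textbf{58}, 223--298.
\item Boyland, P., Aref, H. \& Stremler, M. A. 2000 Topological fluid mechanics
of stirring. \emph{J. Fluid Mech.} \textbf{403}, 277--304.
\item Boyland, P. \& Harrington, J. 2011 The entropy efficiency of point-push
mapping classes on the punctured disk. arXiv:1103.1829.
\item D'Alessandro, D., Dahleh, M. \& Mezi\'c, I. 1999 Control of mixing in
fluid flow: a maximum entropy approach. \emph{IEEE Trans. Automat. Control}
\textbf{44}, 1852--1863.
\item Fathi, A., Laudenbach, F. \& Po\'enaru, V. 1979 Travaux de Thurston sur
les surfaces. \emph{Ast\'erisque} \textbf{66--67}.
\item Finn, M. D. \& Thiffeault, J.-L. 2011 Topological optimization of
rod-stirring devices. \emph{SIAM Rev.} \textbf{53}, 723--743.
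\item Fried, D. 1986 Entropy and twisted cohomology. \emph{Topology}
\textbf{25}, 455--470.
\item Kolev, B. 1989 Entropie topologique et repr\'esentation de Burau.
\emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{309}, 835--838.
\item Motzkin, T. S. \& Straus, E. G. 1965 Maxima for graphs and a new proof of
a theorem of Tur\'an. \emph{Canad. J. Math.} \textbf{17}, 533--540.
\item Moussafir, J.-O. 2006 On computing the entropy of braids.
arXiv:math/0603355.
\item Penner, R. C. 1988 A construction of pseudo-Anosov homeomorphisms.
\emph{Trans. Amer. Math. Soc.} \textbf{310}, 179--197.
\item Smith, S. A. \& Dunn, S. 2022 Topological entropy of surface braids and
maximally efficient mixing. \emph{SIAM J. Appl. Dyn. Syst.} \textbf{21},
1209--1244.
\item Thiffeault, J.-L. \& Finn, M. D. 2006 Topology, braids, and mixing in
fluids. arXiv:nlin/0603003.
\end{list}

\end{document}
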